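\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\X}{\mathbf X}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\push}{push}

\begin{document}
\title[Projective tensor products]
{Projective tensor products of modules for a single Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05, 18G80, 03D35}
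\keywords{projective modules; nonsemisimple Hopf algebra; tensor product
property; tensor nilpotence; undecidability}

\begin{abstract}
We study which tensor products of modules for a finite dimensional Hopf
algebra can be projective. In each characteristic we use the tensor powers of
one Hopf algebra $H$ of dimension $27$. For $H^{\otimes 3}$, the first
projective tensor power of a module can have any exponent, and every
consistent finite pattern of projective and nonprojective products occurs.
For one larger power of $H$, no algorithm decides whether a module has a
projective tensor power. We also determine which sets of infinite words arise,
for some finite dimensional Hopf algebra, as those whose partial tensor
products stay nonprojective after tensoring with a fixed module. They are the
effectively closed sets, and all of them arise for this one power of $H$.
\end{abstract}

\maketitle

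\section{Introduction}

For a finite dimensional cocommutative Hopf algebra, it is easy to say when a
tensor product of modules is projective. Support varieties have the tensor
product property~\cite{FP}, so this happens exactly when the varieties of the
factors intersect trivially. Neither the order of the factors nor the number of
times each appears plays any role.

Without cocommutativity, both can matter. Call a module $M$ {\em nilpotent} if
some $M^{\ot r}$ with $r\geq 1$ is projective, and call the least such $r$ its
{\em index}. Benson and Witherspoon~\cite{BW} found nonprojective nilpotent
modules in positive characteristic. Plavnik and
Witherspoon~\cite[Theorem~3.3]{PW} then gave a general construction. If $A$ is
a nonsemisimple Hopf algebra with finitely generated cohomology and the tensor
product property, then the smash coproduct $(A\ot A)\natural k^{\Z_2}$ has
nonprojective modules $M,N$ with $M\ot M$ and $M\ot N$ projective and $N\ot M$
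nonprojective. Bergh, Plavnik, and Witherspoon~\cite{BPW} extended the
construction of $M$ to finite tensor categories, without assuming the tensor
product property. Nakano, Vashaw, and Yakimov~\cite{NVY} showed that such a
module obstructs that property for the universal support as well.

In those constructions the failure comes from a finite group permuting support
varieties, and the group limits its extent. The nilpotent modules for
$(A\ot A)\natural k^{\Z_2}$ have index at most $2$ (Remark~\ref{rem:smash}).
Larger indices are obtained in~\cite{BW,PW} by enlarging the Hopf algebra.
This suggests three questions about a fixed Hopf algebra:
(1) Are the indices of its nilpotent modules bounded?
(2) Can one decide whether a given module is nilpotent?
(3) Which patterns of projective and nonprojective tensor products are
possible?

We answer the first two questions in the negative, and we answer the third for
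finite patterns and for infinite products. Our examples are the tensor powers
$K_n=H^{\ot n}$ of a Hopf algebra $H$ of dimension $27$, defined in every
characteristic in Section~\ref{two}. They have finitely generated cohomology.
Our main tool is Theorem~\ref{thm:transfer}, which says that projectivity of
tensor products of $K_n$-modules reproduces the vanishing of derived tensor
products of bimodules over any poset contained in the $n$-cube. We deduce in
Theorem~\ref{thm:regular} that every regular set of words closed under taking
factors is the set of nonprojective products of some $K_3$-modules. Thus $K_3$
alone has nilpotent modules of all indices.

In Section~\ref{four} we find bimodules that behave like the operations on a
stack, and in Section~\ref{five} we apply them to $K_n$ for a fixed large $n$.
Theorem~\ref{thm:undecidable} shows that nilpotence of $K_n$-modules is
undecidable, so the index has no computable bound even in terms of the
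dimension of the module. Theorem~\ref{thm:classification} concerns the set of
infinite words $a_1a_2\cdots$ for which all products
$N\ot M_{a_1}\ot\cdots\ot M_{a_r}$ are nonprojective. It shows that the sets
arising in this way from finite dimensional Hopf algebras are exactly the
effectively closed sets, and that they all arise from $K_n$. Every finite
dimensional Hopf algebra, with no further hypothesis, is a Hopf subalgebra of
one with all of these properties (Corollary~\ref{cor:embed}).

Throughout, $k$ is an algebraically closed field of any characteristic, and
modules are finite dimensional. We write $\ot$ for $\ot_k$, and $\bt$ for the
outer tensor product of modules over different algebras.

\section{A Hopf algebra of dimension 27 and its tensor powers}\label{two}

We begin with some standard facts, and then define $H$ and the modules on which
everything else is based.

\subsection*{Duals and stable isomorphisms}
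Let $A$ be a finite dimensional Hopf algebra with antipode $S$. For a left
$A$-module $M$, let $M^\vee=\Hom_k(M,k)$ with $(af)(m)=f(S^{-1}(a)m)$. Then
$(M\ot N)^\vee\simeq N^\vee\ot M^\vee$ naturally, and $M$ is a direct summand of
$M\ot M^\vee\ot M$. Projective and injective modules coincide. They are
preserved by duals and by tensoring on either side with any module.

The stable category of $A$ is the quotient of the bounded derived category by
the bounded complexes of projectives~\cite[Theorem~2.1]{R}, and $\ot$ descends
to this quotient. A module is zero there if and only if it is projective. A map
of modules or of bounded complexes is a {\em stable isomorphism} if it becomes
invertible there. A chain map of bounded complexes that is a stable isomorphism
in each degree is a stable isomorphism, by induction on the length.

\subsection*{The Hopf algebra $H$}
Choose $q\in k$ with $1+q+q^2=0$, so that $q=1$ in characteristic $3$. For
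$i\in\Z_3=\Z/3\Z$ define $[i]\in k$ by $[0]=0$, $[1]=1$, $[2]=1+q$. These three
scalars are distinct, and $[i+j]=[i]+q^i[j]$. Let
\[
 R=k[x,y]/(x^3,\ l_0l_1l_2),\qquad\text{where } l_j=y-[j]x .
\]
Let $H$ be generated by $R$ and orthogonal idempotents $p_i$ ($i\in\Z_3$) with
sum $1$, subject to $xp_i=p_{i+1}x$ and $yp_i=p_{i+1}y$. It has basis
$x^ry^sp_i$ with $0\leq r,s\leq 2$. Put $g=\sum_i q^ip_i$ and
$h=\sum_i[i]p_i$, and define
\begin{gather*}
 \Delta(p_i)=\sum_j p_j\ot p_{i-j},\qquad \Delta(x)=x\ot 1+g\ot x,\\
 \Delta(y)=y\ot g+1\ot y+x\ot h-h\ot x,\\
 \varepsilon(p_i)=\delta_{i,0},\qquad \varepsilon(x)=\varepsilon(y)=0,\\
 S(p_i)=p_{-i},\qquad S(x)=-g^{-1}x,\qquad S(y)=-g^{-1}(x+qy).
\end{gather*}

To see that $H$ is a Hopf algebra, suppose first that $q\neq 1$ and put
$z=x+(q-1)y$. Then $H$ is generated by $g,x,z$ with relations
\[
 g^3=1,\quad x^3=z^3=0,\quad xz=zx,\quad gx=qxg,\quad gz=qzg,
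\]
and our formulas give $\Delta(g)=g\ot g$, $\Delta(z)=z\ot g+1\ot z$, and
$S(z)=-zg^{-1}$. The axioms follow directly, using the $q$-binomial theorem for
the two cubes. This is one of the book Hopf algebras of Andruskiewitsch and
Schneider~\cite{AS}. Now our original formulas make sense over $\Z[\omega]$,
where $\omega=e^{2\pi i/3}$, and define an algebra that is free over this ring.
The axioms hold over $\mathbb C$, hence over $\Z[\omega]$, hence over every $k$.

Let $K_n=H^{\ot n}$. A $K_n$-module is the same as a $\Z_3^n$-graded module over
the complete intersection $R^{\ot n}$. The $2n$ defining relations of
$R^{\ot n}$ have degree $0$ in this grading. So do the corresponding cohomology
operators in $\HH^2(R^{\ot n})$ (see~\cite{SS}), which therefore define classes
in $\HH^2(K_n)$. By Gulliksen's theorem~\cite{G}, $\Ext^*_{R^{\ot n}}(M,N)$ is
finitely generated over these operators, and so is its degree $0$ summand
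$\Ext^*_{K_n}(M,N)$. Thus $K_n$ satisfies the finite generation conditions
(fg1) and (fg2) of~\cite{PW}. Our proofs do not use this fact.

\subsection*{Some modules for $H$}
The indecomposable projective $H$-modules are the modules $R(i)=Hp_i$, free of
rank one over $R$ on a generator of degree $i$. Let $U_j(i)=R(i)/l_jR(i)$. This
module is free of rank one over $k[x]/(x^3)$, and $y$ acts on it as $[j]x$.

\begin{lemma}\label{lem:U}
Let $i,j,i',j'\in\Z_3$.
\begin{itemize}
\item[(i)] $U_j(i)\ot U_{j'}(i')$ is projective if and only if $i+j+i'-j'=1$.
\item[(ii)] $U_j(i)^\vee\ot U_{j'}(i')$ is projective if and only if
$i'-j'=i-j+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V$ be the tensor product, let $u,u'$ be the generators of the two
factors, and put $t_s=u\ot x^su'$. The formula for $\Delta(x)$ shows that
$t_0,t_1,t_2$ generate $V$ over $k[x]/(x^3)$. As $\dim V=9$, they form a basis
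over this ring. It also gives $xu\ot x^su'\equiv -q^it_{s+1}$ modulo $xV$.
Therefore
\begin{align*}
 yt_s&=(q^{i'+s}[j]+[i'+s])\,xu\ot x^su'+([j']-[i])\,t_{s+1}\\
 &\equiv ([j']-[i+j+i'+s])\,t_{s+1}\pmod{xV}.
\end{align*}
A module of dimension $9$ is projective exactly when its top $V/(xV+yV)$ has
dimension one. This holds when the last coefficient is nonzero for both $s=0$
and $s=1$, and only then. That means $j'=i+j+i'+2$.

(ii) We have $S(l_j)=-qg^{-1}l_{j-1}$, so
$S^{-1}(l_{j-1})=-q^{-1}l_jg^{-1}$ and $l_{j-1}$ annihilates $U_j(i)^\vee$. This
dual is generated over $k[x]$ in degree $-(i+2)=1-i$. Hence
$U_j(i)^\vee\simeq U_{j-1}(1-i)$, and (i) applies.
\end{proof}

Put $X_0=U_2(1)$, $X_1=R(0)/l_0l_2R(0)$, and $X_2=U_0(0)$. Multiplication by
$l_0$ and by $l_0l_2$ gives exact sequences
\[
 0\to X_0\to X_1\to X_2\to 0,\qquad 0\to U_1(2)\to R(0)\to X_1\to 0 .
\]
By the second sequence, we may replace $X_1$ by $U_1(2)$ when testing
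projectivity of tensor products. The values of $i-j$ for $X_0$, $U_1(2)$, $X_2$
are $2,1,0$. By Lemma~\ref{lem:U}(ii),
\begin{equation}\label{eqn:three}
 X_1^\vee\ot X_0,\quad X_0^\vee\ot X_2,\quad X_2^\vee\ot X_1
 \quad\text{are projective.}
\end{equation}

\subsection*{Some modules for $K_n$}
An outer tensor product with just one projective factor need not be projective.
The next lemma corrects this.

\begin{lemma}\label{lem:C}
There is a $K_n$-module $C$ with the following properties.
\begin{itemize}
\item[(i)] $(N_1\bt\cdots\bt N_n)\ot C$ is projective if at least one of the
$H$-modules $N_i$ is projective.
\item[(ii)] $X_0^{\bt n}\ot C$ is not projective.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $l_0:R(1)\to R(0)$ and $l_1l_2:R(0)\to R(1)$ form a $\Z_2$-graded
complex $T$. It is acyclic because the $l_j$ are monic in $y$, and
$\ker l_0\simeq U_0(0)$. The $\Z_2$-graded tensor product $T^{\bt n}$ is an
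acyclic complex of projective $K_n$-modules. Let $C$ be its module of even
cycles.

(i) Let $K'\subset K_n$ be the Hopf subalgebra that omits the $i$th factor.
Since $T$ is contractible over $k$, the complex $T^{\bt n}$ is contractible over
$K'$, so $C$ is projective over $K'$. We may assume $N_i=H$. Then
$N_1\bt\cdots\bt N_n=K_n\ot_{K'}N'$ for a $K'$-module $N'$, and
$(K_n\ot_{K'}N')\ot C\simeq K_n\ot_{K'}(N'\ot C)$ is projective.

(ii) Let $E$ be an acyclic $\Z_2$-graded complex of projective modules over an
algebra $A$ with radical $J$. It gives a periodic resolution of either of its
modules of cycles. Computing $\Tor^A(A/J,-)$, we see that either one is
projective if and only if $E/JE$ is acyclic. By Lemma~\ref{lem:U}(i),
$X_0\ot U_0(0)$ is not projective, so $X_0\ot T$ is not acyclic modulo the
radical. By the K\"unneth formula, neither is
$(X_0\ot T)^{\bt n}=X_0^{\bt n}\ot T^{\bt n}$. The even cycles of this complex
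are $X_0^{\bt n}\ot C$.
\end{proof}

Order the cube $\{0,1\}^n$ coordinatewise, with least element $\mathbf 0$ and
greatest element $\mathbf 1$. For $s$ in the cube put
\[
 \X_s=(X_{s_1}\bt\cdots\bt X_{s_n})\ot C,\qquad\text{and let}\quad
 W=\X_{\mathbf 0}^\vee\ot\X_{\mathbf 1}.
\]
The inclusion $X_0\to X_1$ gives compatible maps $\X_s\to\X_t$ for $s\leq t$.

\begin{lemma}\label{lem:cube}
Let $s,t\in\{0,1\}^n$.
\begin{itemize}
\item[(i)] If $s\not\leq t$, then $\X_s^\vee\ot\X_t$ is projective.
\item[(ii)] If $s\leq t$, then the induced map $\X_s^\vee\ot\X_t\to W$ is a
stable isomorphism.
\item[(iii)] No tensor power of $W$ is projective.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
 \X_s^\vee\ot\X_t\simeq C^\vee\ot
 \big((X_{s_1}^\vee\ot X_{t_1})\bt\cdots\bt(X_{s_n}^\vee\ot X_{t_n})\big)\ot C .
\]
If $s\not\leq t$, one of the outer factors is $X_1^\vee\ot X_0$, so (i) follows
from~\eqref{eqn:three} and Lemma~\ref{lem:C}(i).

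The map in (ii) is a composite of maps that each change one outer factor, by
$X_0^\vee\ot X_0\to X_0^\vee\ot X_1$ or by $X_1^\vee\ot X_1\to X_0^\vee\ot X_1$.
The first is injective with cokernel $X_0^\vee\ot X_2$, and the second is
surjective with kernel $X_2^\vee\ot X_1$. By~\eqref{eqn:three} and
Lemma~\ref{lem:C}(i), each map in the composite is injective with projective
cokernel or surjective with projective kernel. This proves (ii).

By (ii), $W$ is stably isomorphic to $\X_{\mathbf 0}^\vee\ot\X_{\mathbf 0}$.
The module $\X_{\mathbf 0}$ is not projective by Lemma~\ref{lem:C}(ii), and it is
a summand of
$\X_{\mathbf 0}\ot(\X_{\mathbf 0}^\vee\ot\X_{\mathbf 0})^{\ot r}$ for every $r$.
This proves (iii).
\end{proof}

\section{Properties of modules for the tensor powers of $H$}\label{three}

Let $P$ be a finite poset. Its incidence algebra $\Lambda=kP$ has basis $e_{st}$
for $s\leq t$, with $e_{st}e_{tu}=e_{su}$ and all other products zero. Write
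$e_s=e_{ss}$. A right $\Lambda$-module is the same as a {\em diagram} of vector
spaces, that is, a functor $s\mapsto Z_s$ on $P$. A {\em bimodule complex} over
$P$ is a bounded complex of $\Lambda$-bimodules. As
$\Lambda\ot\Lambda^{\mathrm{op}}$ has finite global dimension, we can always
replace it by a quasi-isomorphic bounded complex of projective bimodules. We
write $FF'$ for the derived tensor product over $\Lambda$, and $F=0$ when $F$ is
acyclic.

\subsection*{From bimodules to modules}

\begin{theorem}\label{thm:transfer}
Let $P$ be a subset of $\{0,1\}^n$ with the induced order. One can attach a
$K_n$-module $M(F)$ to each bimodule complex $F$ over $P$ so that, for all
$r\geq1$ and all $F_1,\dots,F_r$,
\[
 M(F_1)\ot\cdots\ot M(F_r)\ \text{is projective}
 \quad\Longleftrightarrow\quad F_1\cdots F_r=0 .
\]
\end{theorem}

\begin{proof}
Take all bimodule complexes to have projective terms. The $K_n$-module
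$\X=\bigoplus_{s\in P}\X_s$ has a commuting right action of $\Lambda$, so
$\X^\vee$ has a commuting left action. Define a bounded complex of $K_n$-modules
\[
 \Phi(F)=\X\ot_\Lambda F\ot_\Lambda\X^\vee ,
\]
where $K_n$ acts on $\X$ and $\X^\vee$ through $\Delta$. Thus
$\Phi(\Lambda e_s\ot e_t\Lambda)=\X_s\ot\X_t^\vee$. Let $M(F)$ be the cokernel of
a differential sufficiently far to the left in a projective resolution of
$\Phi(F)$. In the stable category it is isomorphic to a shift of $\Phi(F)$. So
we must show that $\Psi=\Phi(F_1)\ot\cdots\ot\Phi(F_r)$ is stably zero if and
only if $F=F_1\ot_\Lambda\cdots\ot_\Lambda F_r$ is acyclic.

Let $D=\X^\vee\ot\X$. This is a $\Lambda$-bimodule with a commuting action of
$K_n$, and
\[
 \Psi=\X\ot_\Lambda F_1\ot_\Lambda D\ot_\Lambda F_2\ot_\Lambda\cdots
 \ot_\Lambda D\ot_\Lambda F_r\ot_\Lambda\X^\vee .
\]
The sum $D'$ of the components $e_sDe_t=\X_s^\vee\ot\X_t$ with $s\leq t$ is a
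subbimodule. The maps of Lemma~\ref{lem:cube}(ii) give homomorphisms
\[
 D\longleftarrow D'\longrightarrow\Lambda\ot W
\]
that respect all three actions. By Lemma~\ref{lem:cube}(i) and (ii), both are
stable isomorphisms on every component $e_s(-)e_t$. The terms of the $F_i$ are
sums of bimodules $\Lambda e_s\ot e_t\Lambda$. Hence applying either
homomorphism in one position gives a chain map that is a stable isomorphism in
each degree. We may therefore replace each copy of $D$ in $\Psi$ by
$\Lambda\ot W$. The same applies to $\X^\vee\ot\Psi\ot\X$, which has a further
copy of $D$ at each end. We obtain isomorphisms in the stable category
\begin{align*}
 \Psi&\simeq\X\ot_\Lambda(F\ot W^{\ot(r-1)})\ot_\Lambda\X^\vee,\\
 \X^\vee\ot\Psi\ot\X&\simeq F\ot W^{\ot(r+1)},
\end{align*}
with $K_n$ acting trivially on $F$.

If $F$ is acyclic, it is contractible, being a bounded complex of projective
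bimodules. Then $\Psi$ is stably zero by the first isomorphism. If $F$ is not
acyclic, then $F\ot W^{\ot(r+1)}$ is homotopy equivalent to a nonempty sum of
shifts of $W^{\ot(r+1)}$. By the second isomorphism and
Lemma~\ref{lem:cube}(iii), $\Psi$ is not stably zero.
\end{proof}

Every finite poset $P$ embeds in $\{0,1\}^{|P|}$, by sending $t$ to the indicator
function of $\{s:s\leq t\}$. So the theorem applies to every $P$ once
$n\geq|P|$.

\subsection*{Prescribing the projective products}
Let $\Sigma$ be a finite alphabet. Given modules $M_a$ for $a\in\Sigma$ and a
nonempty word $w=a_1\cdots a_r$, write $M_w=M_{a_1}\ot\cdots\ot M_{a_r}$. A
{\em factor} of $w$ is a nonempty block of consecutive letters. For any Hopf
algebra, the set of $w$ with $M_w$ nonprojective is closed under taking factors.
Recall that a set of words is {\em regular} if a finite automaton accepts it.
Finite sets are regular.

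\begin{theorem}\label{thm:regular}
Let $\mathcal L$ be a regular set of nonempty words over $\Sigma$ that is closed
under taking factors. There are $K_3$-modules $M_a$, $a\in\Sigma$, such that
$M_w$ is nonprojective if and only if $w\in\mathcal L$.
\end{theorem}

\begin{proof}
Let $Q=\{0,1\}^3\setminus\{\mathbf 0,\mathbf 1\}$. Then $kQ$ is the path algebra
of a hexagon with alternating orientation. For $\lambda\in k^\times$ let
$L_\lambda$ be the diagram with $k$ at each vertex, $\lambda$ on one chosen
arrow, and $1$ on the other five. The standard complex computing
$\Ext^*_{kQ}(L_\mu,L_\lambda)$ is a map $k^6\to k^6$ with kernel
$\Hom_{kQ}(L_\mu,L_\lambda)$. It is therefore acyclic exactly when
$\lambda\neq\mu$. Its linear dual computes the derived tensor product
$L_\mu L_\lambda^*$, where $L_\lambda^*=\Hom_k(L_\lambda,k)$.

Take any finite directed graph, and name its vertices by distinct elements of
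$k^\times$. To an edge $\epsilon$ from $\lambda$ to $\mu$ attach the bimodule
$E_\epsilon=L_\lambda^*\ot L_\mu$. By the preceding paragraph,
\begin{equation}\label{eqn:path}
 E_{\epsilon_1}\cdots E_{\epsilon_r}\neq0\quad\Longleftrightarrow\quad
 \epsilon_1,\dots,\epsilon_r\ \text{is a path.}
\end{equation}
Now take an automaton accepting $\mathcal L$ and delete the states that lie on
no accepting path. The labels of the nonempty paths in the remaining graph are
the factors of words in $\mathcal L$, so they form the set $\mathcal L$. Let
$F_a$ be the direct sum of the $E_\epsilon$ over the edges labelled $a$.
By~\eqref{eqn:path} and Theorem~\ref{thm:transfer}, the modules $M_a=M(F_a)$
have the required property.
\end{proof}

\begin{example}
The set $\mathcal L=\{a,b,ba\}$ gives nonprojective modules $M=M_a$ and $N=M_b$
with the properties in~\cite[Theorem~3.3]{PW}. The set
$\mathcal L=\{a,a^2,\dots,a^{r-1}\}$ gives a nilpotent module of index $r$. So
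the Hopf algebra $K_3$, of dimension $3^9$, has nilpotent modules of every
index.
\end{example}

\begin{remark}\label{rem:smash}
This cannot happen for a smash coproduct $A\natural k^G$ in which $A$ satisfies
(fg1), (fg2), and the tensor product property. There every nilpotent module has
index at most $|G|$. Indeed, by~\cite[Theorem~2.3]{PW}, $M^{\ot r}$ is the sum
of the $A$-modules
$M_{x_1}\ot{}^{g_1}M_{x_2}\ot\cdots\ot{}^{g_{r-1}}M_{x_r}$, where $x_i\in G$ and
$g_i=x_1\cdots x_i$. Suppose that one of these is nonprojective for $r=|G|$.
Then $g_i=g_j$ for some $0\leq i<j\leq r$. Repeating the block
$x_{i+1},\dots,x_j$ does not change the set of tensor factors, so it does not
change the support variety. Hence $M$ is not nilpotent.
\end{remark}

\section{Bimodules that act as a stack}\label{four}

A {\em stack} is a sequence of bits, whose first entry is its top. For
$b\in\{0,1\}$, the operation $b^+$ places $b$ on top. The operation $b^-$
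removes the top entry if it is $b$, and is undefined otherwise. A word in these
four operations, read from left to right, is {\em executable} if it is defined
on some infinite stack. This section is devoted to the following theorem.

\begin{theorem}\label{thm:stack}
There are a finite poset $P$ and bimodule complexes
$F_{0^+},F_{1^+},F_{0^-},F_{1^-}$ over $P$ such that the product $F_w$ along a
word $w$ is nonzero if and only if $w$ is executable.
\end{theorem}

For the empty word we put $F_w=kP$. We will encode each diagram on $P$ as a
larger diagram on the same poset, in two ways, and then show that bimodule
complexes can decode it.

The decoding uses known ideas. Finitely presented algebras were realized as
localizations of finite dimensional ones by Neeman, Ranicki, and
Schofield~\cite{NRS}. Replacing a summand $Y$ by $Y\oplus Y[1]$ is a device of
Thomason~\cite{T}. We understand that their combination, to realize functors by
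bimodule complexes, underlies the counterexample to the finitistic dimension
conjecture in~\cite{O}, and we claim no originality for that method. We prove
what we need from it.

\subsection*{A monoid that encodes all finite monoids}
Let $\G$ be the monoid with generators $a_1,a_2,a_3,d_1,d_2,d_3,c,m,f,\pi$ and
the following relations, for $r,s\in\{1,2,3\}$ with $r\neq s$:
\begin{gather*}
 m^2=m,\qquad f^2=f,\qquad fm=mf,\qquad fc=cf,\\
 a_rc=ca_r,\qquad a_rm=ma_r,\\
 d_rf=f,\qquad d_ra_r=a_rcd_r,\qquad d_ra_s=a_sd_r,\\
 md_1md_2m\pi=md_3m\pi .
\end{gather*}
Let $\Gamma=\{\gamma_i:i\in\Z_N\}$ be a finite monoid with $\gamma_0=1$, and let
$V$ be a left $k\Gamma$-module. Let $\widetilde V$ be the direct sum of copies of
$V$ indexed by $(v,i)\in\Z_N^3\times\Z_N$. Write $(z,v,i)$ for the element
$z\in V$ in the copy $(v,i)$, and let $\delta_r$ be the $r$th standard vector of
$\Z_N^3$. Set
\begin{align*}
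 a_r(z,v,i)&=(z,v+\delta_r,i), & c(z,v,i)&=(z,v,i+1),\\
 d_r(z,v,i)&=(z,v,i+v_r), & m(z,v,i)&=(\gamma_iz,v,0).
\end{align*}
Let $f$ project onto the copies with $v=0$, and let $\pi$ project onto those with
$\gamma_{v_1}\gamma_{v_2}=\gamma_{v_3}$. All the relations hold. For the last
one, note that on a copy kept by $\pi$ both sides send $(z,v,i)$ to
$(\gamma_{v_3}\gamma_iz,v,0)$. So $\widetilde V$ is a $\G$-module.

\begin{lemma}\label{lem:decode}
Let $\mathcal A$ be an additive category in which idempotents split. Let
$\phi_V$ be additive functors from $\mathcal A$ to graded vector spaces, indexed
by a family of $k\Gamma$-modules $V$. Assume that a morphism is invertible
whenever all its images under the $\phi_V$ are. Let $Y$ be an object with an
action of $\G$ such that $\phi_V(Y)\simeq\widetilde V$ as $\G$-modules, in degree
$0$, for all $V$. Then there is an object $Y'$ with an action of $\Gamma$ such
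that $\phi_V(Y')\simeq V$ as $\Gamma$-modules, in degree $0$, for all $V$.
\end{lemma}

\begin{proof}
The element $e=mf$ is idempotent. Let $Y'=eY$. Since $f$ commutes with $m$ and
$c$, we have $mc^ie=ec^ie$ for $0\leq i<N$. Call this endomorphism of $Y'$ by the
name $\xi_i$. Then $\xi_0$ is the identity, $\phi_V(Y')$ is the copy $(0,0)$ of
$V$, and $\phi_V(\xi_i)=\gamma_i$. It remains to show that the $\xi_i$ multiply
as the $\gamma_i$ do.

For $v\in\{0,\dots,N-1\}^3$ put $a^v=a_1^{v_1}a_2^{v_2}a_3^{v_3}$ and
$u_v=a^ve:Y'\to mY$. The relations give $d_re=e$ and $d_ra^v=a^vc^{v_r}d_r$, so
\[
 md_ru_v=a^vmc^{v_r}e=u_v\xi_{v_r}.
\]
Writing $\eta_v=\xi_{v_1}\xi_{v_2}-\xi_{v_3}$, we get
$(md_1md_2-md_3)u_v=u_v\eta_v$. The morphism $u=(u_v):\bigoplus_vY'\to mY$ is
invertible, because each $\phi_V(u)$ is. Let $(\pi_{vv'})$ be the matrix of
$u^{-1}m\pi u$. The last relation of $\G$ now says that $\eta_v\pi_{vv'}=0$ for
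all $v,v'$. If $\gamma_{v_1}\gamma_{v_2}=\gamma_{v_3}$, then every
$\phi_V(\pi_{vv})$ is the identity. In that case $\pi_{vv}$ is invertible and
$\eta_v=0$.
\end{proof}

\subsection*{The poset $P$}
Let $B\subset\G$ be the finite set consisting of $1$, the generators, and the
values of all factors of the two sides of the defining relations. Form a
two-dimensional cell complex as follows. It has vertices $0,1,2$. For $i<j$ and
$\alpha\in B$ it has an edge $\alpha_{ij}$ from $i$ to $j$, labelled $\alpha$.
Whenever $\alpha,\beta,\beta\alpha\in B$, it has a triangle with edges
$\alpha_{01},\beta_{12},(\beta\alpha)_{02}$. Let $P$ be the set of cells, with
$s\leq t$ when $t$ is a face of $s$, and let $\Lambda=kP$.

For $s\leq t$ define $\ell(s,t)\in\G$ to be $1$ if $s$ and $t$ have the same
least vertex. Otherwise let it be the label of the edge of $s$ that joins their
least vertices. Then $\ell(t,u)\ell(s,t)=\ell(s,u)$. So a $\G$-module $Y$ gives a
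diagram $\ell^*Y$, with $Y$ at each cell and with maps $\ell(s,t)$.

Conversely, let $s\mapsto Y_s$ be a diagram in any category such that
\begin{equation}\label{eqn:invert}
 Y_s\to Y_t\ \text{is invertible whenever}\ \ell(s,t)=1 .
\end{equation}
An edge $\alpha_{ij}$ gives a morphism $\bar\alpha_{ij}:Y_i\to Y_j$, by inverting
the first arrow in $Y_i\leftarrow Y_{\alpha_{ij}}\to Y_j$. A triangle $\tau$
gives $\bar\beta_{12}\bar\alpha_{01}=(\overline{\beta\alpha})_{02}$, since both
sides have the same composite with the isomorphism $Y_\tau\to Y_0$. Identify
$Y_0,Y_1,Y_2$ by the isomorphisms $\bar 1_{ij}$. The triangles with $\alpha=1$ or
$\beta=1$ show that $\bar\alpha_{ij}$ does not depend on $i,j$. The remaining
triangles then imply the defining relations of $\G$. Thus $\G$ acts on $Y_0$.
This construction commutes with functors, and it recovers $Y$ from $\ell^*Y$.

Let $\mathcal K$ be the homotopy category of bounded complexes of projective left
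$\Lambda$-modules. A diagram on $P$ of such complexes and chain maps is a
bimodule complex.

\begin{lemma}\label{lem:lift}
Let $\mathcal Q$ be a Verdier quotient of $\mathcal K$. Every diagram
$s\mapsto Y_s$ on $P$ in $\mathcal Q$ is isomorphic to the image of a diagram
$s\mapsto F_s$ of bounded complexes of projective modules and chain maps.
\end{lemma}

\begin{proof}
Any morphism $L\to Y$ in $\mathcal Q$ is a degreewise split injective chain map
$L\to F$ followed by an isomorphism $F\simeq Y$ in $\mathcal Q$. To see this,
write it as a fraction $L\to F'\leftarrow Y$ and take the mapping cylinder of
$L\to F'$.

For a triangle $\tau$ put $F_\tau=Y_\tau$. For an edge $\epsilon$, obtain
$F_\epsilon$ by factoring $\bigoplus_{\tau<\epsilon}F_\tau\to Y_\epsilon$ in this
way. Finally let $i$ be a vertex. Each triangle has exactly two edges containing
$i$. Mapping $F_\tau$ to the two corresponding complexes, with opposite signs,
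gives a degreewise split injection. So there is a degreewise split exact sequence
\[
 0\to\bigoplus_{\tau}F_\tau\to\bigoplus_{\epsilon<i}F_\epsilon\to L\to0 ,
\]
where $\tau$ runs over triangles and $\epsilon$ over edges. It gives an exact
triangle in $\mathcal Q$. The morphism from the middle term to $Y_i$ vanishes on
the first term, because the diagram $Y$ commutes. Hence it factors through a
morphism $L\to Y_i$, which we factor as above to obtain $F_i$. The two chain maps
$F_\tau\to F_i$ are equal by the definition of $L$, so $F$ is a diagram. The
chosen isomorphisms $F_s\simeq Y_s$ are compatible by construction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:stack}}
Let $\Gamma$ be the monoid consisting of $1$, a zero element, and elements
$\gamma^b_{ts}$ for $b\in\{0,1\}$ and $s\leq t$ in $P$. The products are
$\gamma^b_{ut}\gamma^b_{ts}=\gamma^b_{us}$, and all other products of these
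elements $\gamma$ are zero. For a diagram $Z$ of vector spaces and a bit $b$, let
$Z^b=\bigoplus_sZ_s$ be the following $\Gamma$-module. The element
$\gamma^b_{ts}$ acts on $Z_s$ by the map $Z_s\to Z_t$, and by zero on the other
summands. All remaining elements except $1$ act by zero. Put
\[
 \push_b(Z)=\ell^*\widetilde{Z^b}.
\]
This is an exact faithful $k$-linear functor on right $\Lambda$-modules. Hence
$\push_b(Z)=ZF_{b^+}$ for the bimodule $F_{b^+}=\push_b(\Lambda)$, which is
projective as a left module.

To construct $F_{b^-}$, consider the cohomological functors
\[
 \phi_{b,Z}(L)=\mathrm H^*(\push_b(Z)\ot_\Lambda L)
\]
on $\mathcal K$, for all $b$ and $Z$. Let $\mathcal Q$ be the quotient of
$\mathcal K$ by their common kernel, and let $\mathcal A$ be the idempotent
completion of $\mathcal Q$. By~\cite{BS}, $\mathcal A$ is triangulated, its exact
triangles being the summands of those of $\mathcal Q$. So the $\phi_{b,Z}$ extend
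to cohomological functors on $\mathcal A$.

For each $Y\in\mathcal A$, the object $Y\oplus Y[1]$ is isomorphic to an object
of the full subcategory $\mathcal Q$. Indeed, if $Y\oplus Y''$ lies in
$\mathcal Q$, then $Y\oplus Y[1]$ is the cone of its endomorphism $0\oplus1$. It
follows that an object of $\mathcal A$ killed by all $\phi_{b,Z}$ is zero. Taking
cones, we see that a morphism inverted by all $\phi_{b,Z}$ is invertible.

The functor $\phi_{b,Z}$ takes the diagram $s\mapsto\Lambda e_s$ to
$\ell^*\widetilde{Z^b}$. So this diagram satisfies~\eqref{eqn:invert} in
$\mathcal A$. Therefore $\G$ acts on $Y=\Lambda e_0$, and
$\phi_{b,Z}(Y)\simeq\widetilde{Z^b}$. Lemma~\ref{lem:decode} gives an object $Y'$
with an action of $\Gamma$ such that $\phi_{b,Z}(Y')\simeq Z^b$ for all $b,Z$.

For each bit $b$, the objects $Y^b_s=\gamma^b_{ss}Y'$ and the maps
$\gamma^b_{ts}$ form a diagram $Y^b$ in $\mathcal A$. Its image under
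$\phi_{b',Z}$ is $Z$ if $b'=b$, and is zero otherwise. Apply Lemma~\ref{lem:lift}
to $Y^b\oplus Y^b[1]$, and call the resulting bimodule complex $F_{b^-}$. Then
$\push_{b'}(Z)F_{b^-}=0$ for $b'\neq b$. The complex $\push_b(Z)F_{b^-}$ has
cohomology $Z$ in degrees $-1$ and $0$, and no other cohomology. So there is an
exact triangle
\[
 Z[1]\to\push_b(Z)F_{b^-}\to Z\to Z[2].
\]
Multiply it on the right by $F_w$. If the second term vanishes, the bounded
complex $ZF_w$ is isomorphic to its own shift by $2$, so it vanishes too. The
converse is clear. Thus, for all $Z$ and $w$,
\begin{equation}\label{eqn:pop}
 \push_{b'}(Z)F_{b^-}F_w\neq0\quad\Longleftrightarrow\quad
 b'=b\ \text{ and }\ ZF_w\neq0 .
\end{equation}

To a finite stack $\sigma=b_1\cdots b_r$ attach the nonzero module
$Z_\sigma=\push_{b_1}\cdots\push_{b_r}(\Lambda)$. Induction on the length of $w$,
using~\eqref{eqn:pop}, gives two facts. If $w$ is defined on $\sigma$, then
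$Z_\sigma F_w\neq0$. If running $w$ on $\sigma$ first fails at an operation $b^-$
that finds the other bit on top, then $Z_\sigma F_w=0$.

An executable word is defined on some finite stack, so $F_w\neq0$ by the first
fact. Now suppose that $w$ is not executable. Each entry of the initial stack is
examined at most once, so we can choose these entries to cause no failure. The
first failure then occurs at an operation $b^-$ that finds the other bit, placed
there by an earlier letter of $w$. Let $w'$ be the factor of $w$ from that letter
to $b^-$. The second fact, applied to $w'$ and the empty stack, gives
$\Lambda F_{w'}=0$. Hence $F_w=0$. \qed

\section{Projective tensor powers and infinite products}\label{five}

Fix the poset $P$ of Theorem~\ref{thm:stack} and an integer $n\geq3+4|P|$, and
let $K=K_n$. The integer $n$ may be chosen independently of $k$.

A {\em machine} over $\Sigma$ is a finite directed graph in which each edge
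$\epsilon$ carries a letter of $\Sigma$ and four words
$w_1(\epsilon),\dots,w_4(\epsilon)$ in the stack operations, possibly empty. A
path is {\em executable} if, for each $j$, the concatenation of the words $w_j$
along it is executable. We may allow any finite stack alphabet, by coding its
symbols as blocks of bits of a fixed length.

\begin{lemma}\label{lem:machine}
For each machine there are $K$-modules $M_a$, $a\in\Sigma$, such that $M_w$ is
nonprojective if and only if $w$ labels an executable path. They are defined over
the algebraic closure $k_0$ of the prime field, and can be computed from the
machine.
\end{lemma}

\begin{proof}
Projectivity is unaffected by field extension, so we may take $k=k_0$. Let $Q$
and $E_\epsilon$ be as in the proof of Theorem~\ref{thm:regular}. The poset
$Q\times P^4$ embeds in $\{0,1\}^n$. Define bimodule complexes over it by
\[
 F_a=\bigoplus_{\epsilon\text{ labelled }a}
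 E_\epsilon\bt F_{w_1(\epsilon)}\bt\cdots\bt F_{w_4(\epsilon)} .
\]
A product of these is a direct sum indexed by sequences of edges. By the
K\"unneth formula, \eqref{eqn:path}, and Theorem~\ref{thm:stack}, the nonzero
summands are those indexed by executable paths. Put $M_a=M(F_a)$ as in
Theorem~\ref{thm:transfer}. The four complexes $F_{b^\pm}$ and the module $\X$ do
not depend on the machine. Given them, $M_a$ is obtained by linear algebra over
the computable field $k_0$.
\end{proof}

\subsection*{Projective tensor powers}
Let $\nu(d)$ be the largest index of a nilpotent $K$-module of dimension at most
$d$. This number is finite, by an argument that applies to any finite dimensional
Hopf algebra (compare~\cite{S}). In the variety of module structures on $k^d$,
the vanishing of $\Ext^1_K(K/\Jac(K),M^{\ot r})$ is an open condition, and it is
equivalent to projectivity of $M^{\ot r}$. These open sets increase with $r$, so
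they stabilize. The next theorem shows that this argument cannot be made
effective.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, from matrices over $k_0$ defining a $K$-module $M$, whether
some tensor power of $M$ is projective. The function $\nu$ is not bounded above
by any computable function.
\end{theorem}

\begin{proof}
We use a theorem of Hooper~\cite{Ho}: it is undecidable whether a given Turing
machine has a configuration from which it never halts. Here a configuration may
have any state and any contents on its infinite tape.

Given a Turing machine, we build a machine over a one-letter alphabet. Its
vertices are the pairs consisting of a state and a scanned symbol. The first two
stacks hold the tape to the left and to the right of the head. An instruction
that writes $b$ and moves right gives one edge for each tape symbol $b'$. That
edge places $b$ on the first stack, removes $b'$ from the second, and ends at the
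new state with $b'$ scanned. Left moves are treated symmetrically.

There is an executable path of length $r$ if and only if the Turing machine runs
for at least $r$ steps from some configuration. The sets of such configurations
form a decreasing sequence of closed subsets of a compact space. So they are all
nonempty if and only if some configuration never halts. Hence the module given by
Lemma~\ref{lem:machine} is nilpotent if and only if every configuration halts.
This proves the first statement.

If $\nu$ had a computable bound $\mu$, we could decide nilpotence by testing
$M^{\ot\mu(\dim M)}$ for projectivity. This proves the second statement.
\end{proof}

\subsection*{Infinite tensor products}
For modules $N$ and $M_a$ ($a\in\Sigma$) over a Hopf algebra, let
$\mathcal X(N,M)\subseteq\Sigma^\N$ be the set of infinite words $a_1a_2\cdots$
such that
\[
 N\ot M_{a_1}\ot\cdots\ot M_{a_r}\quad\text{is nonprojective for all } r\geq0 .
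\]
Under the tensor product property, membership in this set depends only on which
letters occur. A subset of $\Sigma^\N$ is {\em effectively closed} if some
algorithm lists a set of finite words such that the subset consists of the
infinite words having no listed prefix.

\begin{theorem}\label{thm:classification}
For a subset $\mathcal X\subseteq\Sigma^\N$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal X=\mathcal X(N,M)$ for modules over some finite dimensional
Hopf algebra over $k$.
\item[(ii)] $\mathcal X=\mathcal X(N,M)$ for modules over $K$.
\item[(iii)] $\mathcal X$ is effectively closed.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and call the Hopf algebra $A$. The
structure constants of $A$, $N$, and the $M_a$ lie in a finitely generated field,
and such a field is computable. A module $V$ is projective exactly when the
action map from the free module $A\ot V$ onto $V$ splits. This is the solvability
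of a finite linear system. So an algorithm can list the words $w$ for which
$N\ot M_w$ is projective, and (iii) holds.

Assume (iii). We describe a deterministic device with a finite control and four
stacks, which reads one input letter at each step. Two stacks form the tape of a
Turing machine. The other two are buffers, and one of them is {\em active}. At
each step the device places the input letter on the active buffer and performs
one step of the following program. For $j=1,2,\dots$ in turn, the program
exchanges the roles of the buffers and empties the one that is now inactive. It
appends those letters, in their order of arrival, to a word stored on the tape.
It then runs the listing algorithm for $j$ steps, and stops the device if a
listed word is a prefix of the stored word.

Each round takes a finite positive number of steps. So if the device never stops,
every prefix of the input is eventually compared with every listed word. Hence
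the device runs forever if and only if the input lies in $\mathcal X$.

Represent the device by a machine whose vertices are the states of the control. A
step that examines the top of a stack is represented by one edge for each
possible symbol, and that edge removes this symbol. A stopped state has no
outgoing edges. Use a special symbol to mark the bottom of each stack, and let
every edge that removes this marker put it back at once. Finally add a new vertex
and a single edge from it to the initial state. This edge carries a new letter
$*$ and places a marker on each stack. After this edge, nothing below the markers
is ever examined. So $*a_1\cdots a_r$ labels an executable path if and only if
the device can read $a_1\cdots a_r$. Lemma~\ref{lem:machine} now gives (ii), with
$N=M_*$.
\end{proof}

In~\cite[Corollary~3.4]{PW}, a Hopf algebra satisfying the hypotheses recalled in
the introduction is embedded as a subalgebra in one without the tensor product
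property. Our results give the following stronger statement.

\begin{corollary}\label{cor:embed}
Every finite dimensional Hopf algebra $A$ is a Hopf subalgebra of a finite
dimensional Hopf algebra $A'$ that realizes all the sets in
Theorems~\ref{thm:regular} and~\ref{thm:classification}, and for which the index
of a nilpotent module has no computable bound in terms of its dimension. If $A$
satisfies (fg1) and (fg2), so does $A'$.
\end{corollary}

\begin{proof}
Take $A'=A\ot K$ and replace each $K$-module $M$ by $A\bt M$. A product of $r$
such modules is $A^{\ot r}\bt M_w$, where $A^{\ot r}$ is a nonzero projective
$A$-module. It is projective if and only if $M_w$ is. The same argument shows
that Theorem~\ref{thm:regular} holds for $K=K_{n-3}\ot K_3$. The last statement
follows from the K\"unneth formula.
\end{proof}

\begin{remark}
We have not characterized the sets of {\em finite} words that occur as the set of
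nonprojective products. Theorem~\ref{thm:regular} and Lemma~\ref{lem:machine}
give sufficient conditions only. Nor have we tried to minimize $n$ in this
section. The Hopf algebras $K_3$ and $K$ are not quasitriangular,
by~\cite[Theorem~5.2]{PW}, so our results do not address the question raised
in~\cite{PW,BPW} of whether the tensor product property holds in the
quasitriangular case.
\end{remark}

\end{document}
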